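# Charge-spin decoupling and exact rates of entanglement growth in the strongly disordered Fermi-Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a disordered interacting chain, entanglement grows through the dephasing of local integrals of motion. In the Fermi-Hubbard model these carry charge or spin, and recent simulations of short chains found the coupling between the two kinds to be anomalously weak. We derive this decoupling and determine its effect on the dynamics of the full Hamiltonian, uniformly in system size. We work in the limit of charge disorder $W\to\infty$, with spin disorder of order $W^\gamma$ and $-2<\gamma\le1$. An exact selection rule removes the leading nearest-neighbor charge-spin coupling. A boundary between charge and spin superpositions therefore begins to entangle at time $W^{5-\max(\gamma,0)}$ instead of $W^2$, which makes the decoupling visible even at equal disorder. At times that are large powers of $W$, the time-averaged entropy is $\ln t/(\kappa\ln W)$ bits to leading order. We find $\kappa=2$ for charge and mixed initial states, and $\kappa=\min\{2,\ 8/3+\gamma,\ 5(2+\gamma)/3\}$ for spin initial states. A second length scale thus appears precisely when $\gamma<-2/3$.

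## I. Introduction

The rate at which an isolated system entangles controls how long it retains local quantum information. Disorder localizes non-interacting particles [1] and keeps their entanglement bounded. With interactions the entanglement continues to grow, but only logarithmically in time [2,3]. The standard explanation is that local integrals of motion (LIOMs) survive, and dephase through couplings that decay exponentially with distance [4,5].

This picture is best developed for chains with one degree of freedom per site. Entanglement growth has been calculated in LIOM models with prescribed random couplings [6], and microscopic couplings have been approximated at first order in the interaction [7]. Quasi-conserved quantities have been constructed rigorously in non-resonant regions [8]. Recent proofs establish localization in spin-1/2 chains, under an assumption on level statistics or for special disorder distributions [9,10]. They yield a logarithmic upper bound on entanglement [10], but not its rate.

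The Hubbard model has both charge and spin on each site. Potential disorder alone leaves the spins delocalized [11]. Their dynamics is described by an effective Heisenberg model [12,13], and breaking spin-rotation symmetry can localize them [14,15]. LIOMs of charge and spin character have been constructed by exact diagonalization [15] and by flow equations [16].

The work closest to ours is that of Nokhostin Helm, Leipner-Johns and Wortis [17], who simulated up to eight sites with disorder in both channels. At six sites they found the nearest-neighbor charge-spin coupling to be an order of magnitude below the intra-species couplings. At equal disorder it was no larger than its own next-nearest-neighbor value. The decoupling showed in their entanglement only at unequal disorder, where the growth departed from a logarithm. They attributed that departure to two distinct decay lengths.

Here we solve this problem analytically in the strong-disorder limit. We identify the origin of the decoupling, obtain the leading couplings at every distance, and show that the suppression does not extend to long distances. We then find the onset time and growth rate of entanglement, with matching upper and lower bounds and no assumption of localization. Couplings of arbitrarily high order in the interaction turn out to be essential when the spin disorder is weak.

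Section II sets out the model and the expansion. Section III treats equal and then unequal disorder, and Section IV concludes. Supporting proofs are in the appendices.

## II. Method

We consider the open chain

$$
H=-t_h\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+\mathrm{h.c.})+\sum_i(Un_{i\uparrow}n_{i\downarrow}+\epsilon_id_i+h_im_i),\tag{1}
$$

with $d_i=n_{i\uparrow}+n_{i\downarrow}$, $m_i=n_{i\uparrow}-n_{i\downarrow}$ and $q_i=d_i-1$. Bond $x$ joins sites $x$ and $x+1$. In a Fock state each site is of *charge type* ($q_i=\pm1$) or *spin type* ($m_i=\pm1$). We set $t_h=1$, fix $U\ne0$, and take

$$
\epsilon_i=Wa_i,\qquad h_i=W^\gamma b_i,\qquad -2<\gamma\le1.\tag{2}
$$

The $a_i$ and $b_i$ are independent and uniform on $(-1,1)$ and $(-w,w)$ respectively. Equal disorder is $\gamma=w=1$. The condition $\gamma>-2$ says that the fields exceed the exchange energy $UW^{-2}$. We write $\gamma_+=\max(\gamma,0)$ and $\nu=\min(1,1+\gamma/2)$.

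All limits are $W\to\infty$ at fixed $(a,b)$ and hold for almost every realization. Constants may depend on the realization. In particular, we may assume that the $a_i$ and $b_i$ are rationally independent.

On a finite chain the eigenstates tend to Fock states $s$, which label the energies $E(s)$. For large $W$ this is the trace-maximizing labeling of Ref. [17]. The second-order LIOM coefficients defined there are

$$
J^{cc}_{ij}=2\langle Eq_iq_j\rangle,\qquad J^{ss}_{ij}=2\langle Em_im_j\rangle,\qquad J^{cs}_{ij}=2\langle Eq_im_j\rangle,\tag{3}
$$

where the brackets denote the average over all Fock states.

Fock initial states approach eigenstates in our limit, so we use products of the single-site states

$$
|\mathrm C\rangle=(|0\rangle+|{\uparrow\downarrow}\rangle)/\sqrt2,\qquad|\mathrm S\rangle=(|{\uparrow}\rangle+|{\downarrow}\rangle)/\sqrt2 .
$$

Each has definite fermion parity. State CC has $|\mathrm C\rangle$ everywhere and state SS has $|\mathrm S\rangle$ everywhere. State CS has $|\mathrm C\rangle$ on sites $i\le0$ and $|\mathrm S\rangle$ on sites $i\ge1$. Let $S(t)$ be the von Neumann entropy, in bits, across bond 0, and let $\bar S(\alpha)$ be its average over $0\le t\le W^\alpha$.

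*Expansion.* Give each bond its own hopping $t_x$, and put $z_x=(t_x/W)^2$, $\beta=h/W$, $u=U/W$ and $g=UW^{-\gamma}$. Appendix A transforms $H$ exactly into

$$
H_{\rm eff}=W\sum_{i,\sigma}\lambda_{i\sigma}n_{i\sigma}+U\mathcal K(z,\beta,u).\tag{4}
$$

Here $W\lambda_{i\sigma}$ are the single-particle energies, and $\mathcal K$ is analytic and commutes with every $d_i$. At $u=0$ the diagonal part of $\mathcal K$ is $\sum_{ij}V_{ij}n_{i\uparrow}n_{j\downarrow}$, where

$$
V_{ij}=\sum_x\phi_{i\uparrow}(x)^2\phi_{j\downarrow}(x)^2\tag{5}
$$

and $\phi_{i\sigma}$ are the Anderson orbitals. At $u=\beta=0$ it takes the Heisenberg form familiar from Ref. [12],

$$
\mathcal K=\sum_iV_{ii}n_{i\uparrow}n_{i\downarrow}+\tfrac12\sum_{i<j}V_{ij}(d_id_j-\vec\sigma_i\cdot\vec\sigma_j).\tag{6}
$$

Diagonalizing the spins gives a convergent series

$$
E(s)=E_1(s)+W^\gamma\sum_{k\ge1}\sum_{\mathbf n}g^kz^{\mathbf n}e_{k,\mathbf n}(s;\beta,u),\tag{7}
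$$

in which $E_1$ is a sum of single-site functions. The bonds appearing in $z^{\mathbf n}$ form an interval, the *support*, and the term depends only on the sites of that interval. Let $R$ be the number of these bonds, $N$ the degree of $z^{\mathbf n}$, and $X=N-R$. Then $k\le N$, and the term is $O(W^{-\omega})$ with

$$
\omega=2N+\gamma(k-1)\ge2+2\nu(N-1).
$$

For $\gamma<0$ the spin denominators are small, and we need a sharper bound. Let $\mu$ be the largest number of disjoint intervals of sites in the support that each contain both an up and a down spin of $s$. Appendix B shows that every nonzero term obeys

$$
k-1\le3X,\tag{8}
$$

$$
\omega\ge\begin{cases}2R+\min(2,2+3\gamma)X,&\gamma\ge-2/3,\\ 2R+(2+3\gamma)\mu,&-1\le\gamma<-2/3,\\ (2+\gamma)(2R-\mu),&-2<\gamma<-1.\end{cases}\tag{9}
$$

*Dephasing frequencies.* A *quadruple* consists of two configurations $s_-,s_-'$ of the left half and two configurations $s_+,s_+'$ of the right half. Its frequency is

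$$
\Omega=E(s_-,s_+)-E(s'_-,s_+)-E(s_-,s'_+)+E(s'_-,s'_+).\tag{10}
$$

Let $i\le0<j$ be the sites nearest the cut at which the two left and the two right configurations differ. We call $r=j-i$ the *range*, with $r=\infty$ if either pair coincides. Only terms whose support contains $[i,j]$ contribute to $\Omega$.

Lower bounds on $|\Omega|$ follow from homogeneity. Expand each term of Eq. (7) in $u$ and, if $\gamma<1$, in $\beta$, and call the orders $l_u$ and $l_\beta$. Each resulting piece is a rational function of $(\epsilon,h)$. It has degree $-2N-l_\beta-l_u$ in $\epsilon$ and $1-k+l_\beta$ in $h$, and so total degree $1-2N-k-l_u$.

A *component* of $\Omega$ is the sum of all pieces with given degrees; for $\gamma=1$ only the total degree is used. Each component scales as a single power of $W$, and only finitely many exceed any given power. Nonzero components of different degrees are linearly independent, so the leading coefficient is a nonzero rational function of $(a,b)$. Hence, **if one component is not identically zero, then almost surely $|\Omega|$ is at least a constant times that component's power of $W$.**

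*Entanglement.* Fix $\alpha>0$, put $\ell=\lfloor\alpha/\nu\rfloor+1$, and call $[-\ell+1,\ell]$ the *core*. Consider any chain containing $[-2\ell,2\ell+1]$. Appendix C shows that, uniformly in the chain and in $t\le W^\alpha$, $S(t)$ differs by $o(1)$ from the entropy of

$$
2^{-\ell}\sum_se^{-itE(s)}|s\rangle.\tag{11}
$$

Here $E$ refers to the core alone, and $s$ runs over the $4^\ell$ configurations present in the initial state.

Terms with $\omega>\alpha$ can be dropped from Eq. (11). If the remaining terms that cross the cut involve only $n$ sites on the left, the Schmidt rank gives $S\le n+o(1)$.

For lower bounds we use the purity, as was done for LIOM models in Ref. [6]. It equals the mean of $e^{-it\Omega}$ over uniformly random quadruples. The time average of $e^{-it\Omega}$ has modulus at most $2/(W^\alpha|\Omega|)$. Since $S\ge-\log_2\mathrm{Tr}\rho^2$, Jensen's inequality gives

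$$
\liminf\bar S(\alpha)\ge-\log_2\Pr\big(W^\alpha|\Omega|\not\to\infty\big).\tag{12}
$$

The distances from the cut to $i$ and $j$ are independent geometric variables, so for $n\le\ell$,

$$
\Pr(r>n)=(n+2)2^{-n-1}.\tag{13}
$$

## III. Results

We state the results and then prove them, first for equal and then for unequal disorder. Put $v_{i\uparrow}=\epsilon_i+h_i$ and $v_{i\downarrow}=\epsilon_i-h_i$. For $i<j$ define

$$
F^+_{ij}=\sum_{x=i}^j\ \prod_{y=i+1}^{x}\frac1{(v_{i\uparrow}-v_{y\uparrow})^2}\prod_{y=x}^{j-1}\frac1{(v_{j\downarrow}-v_{y\downarrow})^2},\tag{14}
$$

and let $F^-_{ij}$ be the same expression with $h\to-h$.

**Theorem 1 (couplings).** *Let $-1/2<\gamma\le1$ and $r=j-i\ge1$. On any fixed chain of at least three sites,*

$$
\begin{aligned}
J^{cc}_{ij}&\sim-J^{ss}_{ij}\sim\tfrac U8(F^+_{ij}+F^-_{ij})\asymp W^{-2r},\\
J^{cs}_{ij}&\sim-J^{cs}_{ji}\sim\tfrac U8(F^-_{ij}-F^+_{ij})\asymp W^{-2r-1+\gamma}\quad(r\ge2),\\
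J^{cs}_{i,i+1}&\sim-J^{cs}_{i-1,i+1}-J^{cs}_{i,i+2}\asymp W^{-5+\gamma}.
\end{aligned}\tag{15}
$$

*Here $\sim$ means that the ratio tends to one, $\asymp$ compares magnitudes up to constants, and couplings to absent sites are omitted. For $\gamma=1$, the limiting ratio $\lim_W|J^{cs}_{ij}/J^{cc}_{ij}|$ tends to one in probability as $r\to\infty$.*

**Theorem 2 (entanglement).** *Let $-2<\gamma\le1$, and define $\alpha_0$ and $\kappa$ by the following table.*

| Initial state | Onset exponent $\alpha_0$ | $\kappa$ |
|---|---|---|
| CC | $2$ | $2$ |
| CS | $5-\gamma_+$ | $2$ |
| SS | $2$ | $\min\{2,\ \frac83+\gamma,\ \frac53(2+\gamma)\}$ |

*For the full Hamiltonian (1), uniformly over chains containing $[-2\ell,2\ell+1]$:*

*(a) If $\alpha<\alpha_0$, then $\sup_{t\le W^\alpha}S(t)\to0$. If $\alpha>\alpha_0$, then $\liminf\bar S(\alpha)\ge\log_2(4/3)$.*

*(b) Both $\liminf_W\bar S(\alpha)$ and $\limsup_W\bar S(\alpha)$ equal $\alpha/\kappa+o(\alpha)$ as $\alpha\to\infty$. When $\kappa=2$ and $\alpha\ge7$, both lie between $\alpha/2-\log_2\alpha-3/2$ and $\alpha/2$.*

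### A. Equal disorder

In this subsection $\gamma=1$ and $w$ is arbitrary. We keep $\gamma$ general in the steps that are needed again later.

*Selection rule.* Take two sites, the first of charge type and the second carrying spin $\sigma$. If the first is empty there is a single particle, and $E(0,\sigma)=W\lambda_{2\sigma}$. If it is doubly occupied, the spin-$\sigma$ band is full and the remaining particle feels a uniform potential $U$. Then $E({\uparrow\downarrow},\sigma)=W(\lambda_{1\sigma}+\lambda_{2\sigma}+\lambda_{1\bar\sigma})+U$, and

$$
E({\uparrow\downarrow},\sigma)-E(0,\sigma)=W(\lambda_{1\uparrow}+\lambda_{1\downarrow})+U.\tag{16}
$$

This does not depend on $\sigma$. Two sites therefore have no charge-spin coupling, whatever the hopping, interaction and disorder. On a longer chain, every term of Eq. (7) that couples a charge to a spin must have $R\ge2$.

*Couplings.* Substituting $n_{i\uparrow,\downarrow}=(1+q_i\pm m_i)/2$, the pair terms at first order in $U$ become

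$$
\frac U4\sum_{i<j}\Big[(V_{ij}+V_{ji})(q_iq_j-m_im_j)+(V_{ji}-V_{ij})(q_im_j-m_iq_j)\Big].\tag{17}
$$

At lowest order in the hopping, $\phi_{i\sigma}(x)^2$ is the product of $(v_{i\sigma}-v_{y\sigma})^{-2}$ along the path from $i$ to $x$, with $y=i$ excluded. Hence $V_{ij}$ and $V_{ji}$ begin with $F^+_{ij}$ and $F^-_{ij}$.

For $r\ge2$, the part of $F^-_{ij}-F^+_{ij}$ linear in $h$ is not zero. Indeed, $\partial F^+_{ij}/\partial h_{i+1}$ at $h=0$ has a third-order pole at $\epsilon_{i+1}=\epsilon_i$, to which all terms with $x>i$ contribute with the same sign.

Completeness of the orbitals gives $\sum_jV_{ij}=\sum_jV_{ji}=1$. Summing over the sites to the left of any bond $x$ yields the sum rule

$$
\sum_{i\le x<j}(V_{ji}-V_{ij})=0.\tag{18}
$$

At fourth order in the hopping, this equates the nearest-neighbor charge-spin coupling to minus the sum of the two next-nearest-neighbor couplings that span it. That sum is nonzero because the two have poles in different variables.

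By Eqs. (8) and (9), the leading terms of any coupling have the smallest allowed $R$, together with $X=0$ and $k=1$. We may set $u=0$ in them. Using $\langle q^2\rangle=\langle m^2\rangle=1/2$ then gives Eq. (15) for $\gamma=1$. This accounts for the comparable first- and second-neighbor charge-spin couplings seen in Ref. [17].

*Long distances.* Let $\Gamma(v)$ be the mean of $\ln|v-a-b|$ over one site, and measure energies in units of $W$. Condition on the end sites. By the law of large numbers, the logarithm of the $x$th term in Eq. (14) is linear in $x$ up to a uniform error $o(r)$. Therefore

$$
\frac{\ln F^+_{ij}}r\to-2\min\{\Gamma(v_{i\uparrow}),\Gamma(v_{j\downarrow})\},\qquad
\frac{\ln F^-_{ij}}r\to-2\min\{\Gamma(v_{i\downarrow}),\Gamma(v_{j\uparrow})\}.
$$

The four arguments have a joint density. The level sets of $\Gamma$ have measure zero, because

$$
\Gamma''(v)=\frac1{4w}\ln\left|\frac{v^2-(1+w)^2}{v^2-(1-w)^2}\right|
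$$

has finitely many zeros. The two limits thus differ almost surely. One of $F^\pm$ dominates, and $|F^+-F^-|/(F^++F^-)\to1$. The decoupling disappears at long distance.

*Entanglement.* For a quadruple of range $r$, every piece of $\Omega$ has $N\ge r$. The pieces of total degree $-2r$ therefore have $N=r$, $k=1$ and $l_u=0$. By Eq. (17) they sum to $\pm U(F^+_{ij}+F^-_{ij})$ for CC and SS, and to $\pm U(F^-_{ij}-F^+_{ij})$ for CS. For every $\gamma$ we conclude that

$$
|\Omega|\gtrsim W^{-2r}\ \ (\text{CC, SS}),\qquad|\Omega|\gtrsim W^{-2r-1+\gamma}\ \ (\text{CS},\ r\ge2).\tag{19}
$$

CS quadruples with $r=1$ need a separate argument. Write $\Delta q=q-q'$ and $\Delta m=m-m'$. Let $i'<0$ be the first site with $\Delta q_{i'}\ne\Delta q_0$, and put $r'=1-i'$. A piece of total degree $-2r'$ that depends on $\epsilon_{i'}$ must have support exactly $[i',1]$, with $N=r'$, $k=1$ and $l_u=0$. Applying Eq. (18) to this interval, such pieces sum to

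$$
\tfrac U4\,\Delta m_1(\Delta q_{i'}-\Delta q_0)(F^-_{i'1}-F^+_{i'1}).
$$

The part linear in $h$ does depend on $\epsilon_{i'}$, so no other piece can cancel it. The second bound in Eq. (19) therefore holds with $r'$ in place of $r$. Also $\Pr(r=1,\ r'>n)=4^{-n}$.

Equations (12) and (13) now give, for every $\gamma$,

$$
\liminf\bar S\ge\begin{cases}n+1-\log_2(n+2),&\text{CC, SS},\quad\alpha>2n,\\ n+1-\log_2(n+3),&\text{CS},\quad\alpha>2n+1-\gamma,\quad n\ge2.\end{cases}\tag{20}
$$

Taking the largest allowed $n$ gives the lower bound in Theorem 2(b) for $\kappa=2$. For $\gamma\ge-2/3$, Eq. (9) gives $\omega\ge2R$. Only $\lfloor\alpha/2\rfloor$ sites on the left then matter, which is the upper bound.

All terms crossing the cut are $O(W^{-2})$, and for CS at $\gamma=1$ the selection rule makes them $O(W^{-4})$. Together with Eq. (20) at $n=1$ for CC and SS, and at $n=2$ for CS, this proves Theorem 2(a) at $\gamma=1$. Even at equal disorder, the CS boundary entangles later than the other two by a factor of order $W^2$.

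### B. Unequal disorder

We now take $\gamma<1$. Equation (20) still holds, as does the onset $\alpha_0=2$ for CC and SS.

*Couplings.* For $\gamma>-2/3$, the argument above for $J^{cc}$ and $J^{ss}$ is unchanged.

For $J^{cs}$ put $r_*=\max(r,2)$. Once the type of each site is fixed, Eq. (6) does not couple charges to spins. Every contributing piece therefore has $R\ge r_*$ and $l_\beta+l_u\ge1$.

Reversing all spins shows that $J^{cs}$ is odd in $h$, so the pieces with $k=1$ have odd $l_\beta$. The largest has $N=r_*$, $l_\beta=1$ and $l_u=0$. It comes from Eq. (17) and has size $W^{-2r_*-1+\gamma}$.

Pieces with $k\ge2$ have $X\ge1$. By Eq. (9) they are

$$
O\big(W^{-2r_*-\min(2,2+3\gamma)-1+\gamma_+}\big),
$$

which is smaller when $\gamma>-1/2$. This completes the proof of Theorem 1.

*Onset at a charge-spin boundary.* With the site types fixed, $\mathcal K$ is a spin operator $\mathcal K(q)$ that depends on the charges. The traceless part of $\mathcal K(q)-\mathcal K(q')$ vanishes at $u=\beta=0$ by Eq. (6). It contains no single-bond terms by Eq. (16). It is therefore

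$$
O\big(W^{-4}(|u|+|\beta|)\big)=O(W^{-5+\gamma_+}).
$$

For large $W$, the spin levels are ordered as those of $\sum_ib_im_i$ for every $q$. Weyl's inequality then shows that $E$ is a function of the charges plus a function of the spins, up to $O(W^{-5+\gamma_+})$. Hence $S\to0$ for $\alpha<5-\gamma_+$.

For $\gamma\ge0$ the matching lower bound is Eq. (20) with $n=2$. For $\gamma<0$ a different coupling takes over. Consider the component of degree $-5$ in $\epsilon$ and $0$ in $h$. Since $R\ge2$, its pieces have $N=R=2$, and so $k=1$, $l_\beta=0$ and $l_u=1$. The support $[-1,1]$ contains a single spin and contributes nothing to $\Omega$, by rotation invariance at $h=0$. Appendix D evaluates the support $[0,2]$ and finds

$$
-\frac{2U^2t_h^4}{(\epsilon_1-\epsilon_0)(\epsilon_2-\epsilon_0)(\epsilon_2-\epsilon_1)^3}\;q_0m_1m_2.\tag{21}
$$

Thus $|\Omega|\gtrsim W^{-5}$ whenever $q_0\ne q_0'$ and $m_1m_2\ne m_1'm_2'$. These quadruples have probability $1/4$, and Eq. (12) completes the proof of Theorem 2(a).

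The term (21) is of third order in the LIOMs. For $-1/2<\gamma<0$ it exceeds every $J^{cs}$, so a Hamiltonian truncated at second order predicts the wrong onset.

*Charge and mixed states.* It remains to prove Theorem 2(b) for $\gamma<-2/3$. State CC has no spins, so only $k=1$ occurs and $\omega\ge2R$.

For CS we use the vertices of Appendix B. A vertex supported only on charge sites is a scalar, and never combines with other vertices. A term that crosses the cut and reaches site $i\le0$ must therefore contain a single vertex covering $[i,1]$. Each further vertex adds at least $2+\gamma>0$ to $\omega$, so $\omega\ge2(1-i)$. In both cases $S\le\lfloor\alpha/2\rfloor+o(1)$, as required.

*Spin states.* For SS, a coupling can be relayed by pairs of opposite spins that flip virtually. Let $\mu$ now refer to the sites strictly between $i$ and $j$. Appendix E shows that the bounds (9) are attained up to a constant in the exponent:

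$$
|\Omega|\gtrsim\begin{cases}W^{-2r-(2+3\gamma)\mu},&-1\le\gamma<-2/3,\\ W^{-(2+\gamma)(2r-\mu)-2},&-2<\gamma<-1.\end{cases}\tag{22}
$$

The number $\mu$ is found by scanning an interval and closing a block as soon as both spin directions have appeared. For independent random spins the block lengths are independent, with mean 3. Thus $\mu/r\to1/3$ almost surely. Substituting this value turns the exponents in Eqs. (9) and (22) into $\kappa R$ and $\kappa r$.

To make the substitution rigorous, fix $\varepsilon>0$. Call a half-configuration typical if, for every $x\le\ell$, the $x$ sites nearest the cut satisfy $|\mu-x/3|\le\varepsilon\ell$. The probability of being typical tends to one as $\alpha\to\infty$.

Project the state (11) onto typical configurations on both sides and normalize it. By Fannes' inequality this changes the entropy by $o(\alpha)$, uniformly in time. Joining two intervals changes the sum of their values of $\mu$ by at most one. For typical configurations the exponents in Eqs. (9) and (22) are therefore $\kappa R+O(\varepsilon\alpha)$ and $\kappa r+O(\varepsilon\alpha)$, once $\alpha$ is large.

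It follows that terms with $R>\alpha/\kappa+C\varepsilon\alpha$ can be dropped, which bounds the entropy from above. All typical quadruples with $r\le n=\lfloor\alpha/\kappa-C\varepsilon\alpha\rfloor$ dephase. The time-averaged purity is then at most $\Pr(r>n)$ divided by the probability that all four half-configurations are typical, up to $o(1)$. By Eq. (13) the entropy is at least $n-O(\log n)$. Letting $\varepsilon\to0$ completes the proof of Theorem 2.

In terms of the disorder strengths $W_{ch}$ and $W_{sp}$, the threshold $\gamma=-2/3$ corresponds to

$$
W_{sp}\sim|U|\,(t_h/W_{ch})^{2/3}.\tag{23}
$$

Above it all three initial states have the same growth rate. Below it the spins entangle faster, while a charge-spin boundary keeps the slower charge rate.

## IV. Conclusion

We have traced the weak charge-spin coupling in the disordered Hubbard chain to an exact two-site selection rule. A sum rule fixes the remaining nearest-neighbor coupling in terms of the next-nearest-neighbor ones. When the two disorder strengths are comparable, the suppression is lost at long distance. The decoupling delays the onset of entanglement at a charge-spin boundary by a power of $W$, but leaves its rate equal to the charge rate.

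Unequal disorder does not by itself produce a second length in the entanglement growth. One appears only below the scale (23), and the growth remains logarithmic to leading order on both sides of that scale. The unequal-disorder parameters of Ref. [17] correspond formally to $\gamma\approx-0.83$, inside the two-length regime, although $W=16$ need not be asymptotic.

These results take $W\to\infty$ at times bounded by an arbitrary power of $W$. They do not address $t\to\infty$ at fixed disorder, or the small entanglement generated from Fock states. Both remain open here.

## Appendix A: Convergent expansion

We order the fermions by site, so that the chain is a tensor product of four-state sites. Put $\delta_x=t_x/W$. As $W\to\infty$ the parameters approach the base point $\delta=u=0$, $\beta=\beta^0$, where $\beta^0=b$ for $\gamma=1$ and $\beta^0=0$ otherwise. We allow complex parameters near this point.

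The single-particle spectra are simple at the base point. The eigenvalues $\lambda_{i\sigma}$ and the orbitals, normalized by $\phi^T\phi=1$, are therefore analytic. In this basis $H/W$ becomes $\hat H=\sum\lambda_{i\sigma}n_{i\sigma}+u\mathcal V$, with

$$
\mathcal V=\sum_{ijkl}\sum_x\phi_{i\uparrow}(x)\phi_{j\uparrow}(x)\phi_{k\downarrow}(x)\phi_{l\downarrow}(x)\,c^\dagger_{i\uparrow}c_{j\uparrow}c^\dagger_{k\downarrow}c_{l\downarrow}.
$$

Next we perform a Schrieffer-Wolff transformation [18]. Let $\mathcal P$ retain matrix elements between states with the same $d$, and solve

$$
(1-\mathcal P)(e^{-Y}\hat He^{Y})=0,\qquad\mathcal PY=0.
$$

At the base point, the linearized equation multiplies each matrix element of $Y$ by $\sum_i[a_i(d_i-d_i')+\beta_i^0(m_i-m_i')]\ne0$. The implicit function theorem gives a unique small analytic solution, which vanishes at $u=0$ and at $\delta=0$. This yields Eq. (4) with $\mathcal K=\mathcal P\mathcal V+O(u)$. Only the terms with $i=j,\ k=l$ or with $i=l,\ j=k$ survive in $\mathcal P\mathcal V$, giving Eqs. (5) and (6).

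By uniqueness, $Y$ is antisymmetric, is real for real parameters, and inherits the symmetries of $\hat H$. When $\delta_x=0$ it is the sum of the solutions for the two pieces of the chain. Conjugation by $(-1)^{\sum_{i\le x}d_i}$ reverses $\delta_x$ and leaves $\mathcal K$ unchanged, so $\mathcal K$ is analytic in $z$. By additivity, the coefficient of $z^{\mathbf n}$ vanishes unless its bonds form an interval, and it then acts only on that interval.

At fixed $d$, $H_{\rm eff}$ is a constant plus

$$
W^\gamma\Big[\sum_i\tilde b_im_i+g(\mathcal K-\mathcal K|_{z=0})\Big],\qquad\tilde b_i=\tfrac12W^{1-\gamma}(\lambda_{i\uparrow}-\lambda_{i\downarrow}).\tag{A1}
$$

The difference $\lambda_{i\uparrow}-\lambda_{i\downarrow}$ is odd in $\beta$. For $\gamma<1$ we can therefore write $\tilde b=M(z,\beta)b$, where $M$ is its Jacobian in $\beta$, halved and averaged along the segment from $0$ to $\beta$. We then treat $b$ and $\beta$ as independent. In all cases $\tilde b=b+O(z)$.

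The spectrum of $\sum_ib_im_i$ at fixed $d$ is simple. The eigenvalues and eigenvectors of the bracket in Eq. (A1) are thus analytic and bounded for $|z_x|\max(1,|g|)\le c$. This gives Eq. (7). Cauchy's estimate gives $|e_{k,\mathbf n}|\le Cc^{-N}$, and $k\le N$ because each $g$ comes with a factor of $z$. The support property again follows from additivity.

The complete diagonalizing transformation $Q$ and its inverse are analytic and bounded for $|\delta_x|\le c'W^{\nu-1}$. It factorizes when a bond is cut. At the physical point $\delta_x=1/W$ it is unitary and tends to the identity.

## Appendix B: Power counting

The $z$-dependent part of Eq. (A1) is a sum of *vertices*, one for each monomial. Each acts on the sites of its support, and conserves every $d_i$ and the total magnetization. Give the vertices independent coefficients. Then $e_{k,\mathbf n}$ is a sum of perturbative terms, each associated with a multiset of at least $k$ vertices.

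Consider a multiset whose term is nonzero. Call a bond *shared* if two or more members cover it, and call a member *private* if it covers no shared bond.

Only the part of a vertex that carries no magnetization across its unshared bonds contributes. To see this, let $x$ be unshared and conjugate by $\exp(i\theta\sum_{y\le x}m_y)$. The eigenvalue and all other members are unchanged, while averaging over $\theta$ removes the remaining parts of that vertex. In particular, a private vertex may be replaced by its diagonal part.

Call the sites from the right end of one private vertex to the left end of the next a *stretch*. Its magnetization is conserved. If it contained no vertex, or no pair of opposite spins, its configuration would be frozen. The Hamiltonian would then split into independent left and right parts, each containing one of the two private vertices, and the term would vanish. Every stretch therefore contains both spin directions and a shared bond.

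Suppose there are $P$ private vertices, $B$ shared bonds and $\rho=\max(P-1,0)$ stretches. The stretches are disjoint, so

$$
\rho\le\mu,\qquad\rho\le B\le X,\qquad B+\rho\le R.
$$

A shared bond covered $c$ times adds at least $c-1$ to $X$. There are therefore at most $X+B$ non-private vertices, and

$$
k-1\le X+B+\rho\le3X.\tag{B1}
$$

This proves Eq. (8) and the first line of Eq. (9). For $\gamma<0$ it also gives

$$
\omega\ge2R+(2+\gamma)X+\gamma B+\gamma\rho\ge2R+(2+2\gamma)B+\gamma\rho.
$$

Using $B\ge\rho$ for $\gamma\ge-1$, or $B\le R-\rho$ for $\gamma<-1$, and then $\rho\le\mu$, gives the other two lines.

## Appendix C: Uniformity in system size

The idea that a non-resonant region acts as a bottleneck appears in Refs. [8,19]. We use two published bounds.

1. A Hamiltonian $K$ acting on a fixed finite set of sites changes the bipartite entropy of a pure state at a rate at most $C\|K\|$, whatever the size of the rest of the system [20].
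2. The conditional entropy $S(A|A')$ is uniformly continuous in trace norm, with a modulus that depends only on $\dim A$ [21].

Let $Q$ diagonalize the window $[-2\ell+1,2\ell]$, and let $T$ be the hopping term joining its left end to the outside. Consider

$$
Q^{-1}TQ-(Q^{-1}TQ)\big|_{\delta_{-\ell}=0}.
$$

This vanishes whenever any of the $\ell$ variables $\delta_{-2\ell+1},\dots,\delta_{-\ell}$ vanishes. By Appendix A and Schwarz's lemma, it is $O(W^{-\nu\ell})$ at the physical point. The subtracted operator acts only to the left of the core. The right end is treated in the same way.

Terms of Eq. (7) that cross the cut and leave the core are also $O(W^{-\nu\ell})$. Hence

$$
Q^\dagger HQ=H_-+H_++D+\mathcal R,\qquad\|\mathcal R\|=O(W^{-\nu\ell}).
$$

Here $D$ is diagonal and consists of the core terms that cross the cut. The operators $H_\pm$ act on the two halves and commute with $D$. The remainder $\mathcal R$ acts on the window and its two neighbors.

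For the initial state $\psi_0$, write

$$
e^{-iHt}\psi_0=Q\,e^{-i(H_-+H_+)t}e^{-iDt}\xi(t),\qquad\xi(0)=Q^\dagger\psi_0.
$$

Up to unitaries on the separate halves, $\xi$ evolves under $e^{iDt}\mathcal Re^{-iDt}$. For $t\le W^\alpha$ we have $t\|\mathcal R\|\to0$. Since also $Q\to1$, it follows that $\|\xi-\psi_0\|\to0$, and bound 1 gives $S(\xi)\to0$. Bound 1 also shows that the leftmost factor $Q$ changes the entropy by $o(1)$.

Let $A$ be the left half of the core and $A'$ the rest of the left half of the chain. Since $D$ does not act on $A'$,

$$
S(e^{-iDt}\xi)-S(\xi)=S(A|A')_{e^{-iDt}\xi}-S(A|A')_\xi.
$$

By bound 2 we may replace $\xi$ with $\psi_0$ on the right, which then equals the entropy of the state (11). No constant depends on the chain outside the window.

## Appendix D: The three-site coupling

Take sites $0,1,2$ with $h=0$, site 0 empty, and two particles in orbitals 1 and 2. The triplet energy does not depend on $U$. The second-order singlet energy is

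$$
2U^2\sum_{(k,l)\ne(1,2),(2,1)}\frac{I_{kl}^2}{W(\lambda_1+\lambda_2-\lambda_k-\lambda_l)},\qquad I_{kl}=\sum_x\phi_1(x)\phi_2(x)\phi_k(x)\phi_l(x).
$$

Put $p=\epsilon_1-\epsilon_0$ and $f=\epsilon_2-\epsilon_1$. Through order $t_0^2t_1^2$, the only contributions are

$$
I_{01}^2=I_{10}^2=\frac{t_0^2t_1^2}{p^2f^2},\qquad
I_{11}^2=\frac{t_1^2}{f^2}\Big[1-\frac{3t_0^2}{p^2}+\frac{2t_0^2}{f(p+f)}\Big],\qquad
I_{22}^2=\frac{t_1^2}{f^2}\Big[1-\frac{t_0^2}{p^2}+\frac{2t_0^2}{pf}\Big].
$$

The denominators of the last two are exactly opposite. To this order the sum is therefore

$$
2U^2\Big[\frac{2I_{01}^2}{p+f}+\frac{I_{11}^2-I_{22}^2}{f}\Big]=-\frac{8U^2t_0^2t_1^2}{p(p+f)f^3}.
$$

A particle-hole transformation fills site 0 and sends $(p,f)\to(-p,-f)$, which reverses this expression. At $h=0$, rotation invariance makes $U\mathcal K$ a constant plus the singlet-triplet splitting times the singlet projector. The diagonal element of that projector is $(1-m_1m_2)/4$, which gives Eq. (21).

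## Appendix E: Couplings relayed by spins

Consider blocks of spins $M_0,\dots,M_{n+1}$ with isotropic exchange and fields $b$. Join the last site of each block to the first site of the next by one exchange term. The coefficient of the product of these links in an eigenvalue is

$$
\langle m_{\rm last}\rangle_{M_0}\prod_{l=1}^n\frac{\partial^2E_{M_l}}{\partial b_{\rm first}\,\partial b_{\rm last}}\;\langle m_{\rm first}\rangle_{M_{n+1}}.\tag{E1}
$$

To prove this, apply the Hellmann-Feynman theorem to each link in turn. Transverse expectation values vanish in separate blocks, and $\langle m_x\rangle=\partial E/\partial b_x$.

We need Eq. (E1) for a block $1,\dots,n'$ with couplings $J_y\vec\sigma_y\cdot\vec\sigma_{y+1}$, in which only the last spin is reversed. This is a one-magnon problem. At lowest order, the magnon's weight on site 1 is

$$
\prod_{y<n'}\frac{J_y^2}{(b_{n'}-b_y)^2}.\tag{E2}
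$$

Both this weight and its derivative with respect to $b_{n'}$ are nonzero. So are the coefficients of $\prod_yJ_y^2$ in $\langle m_{\rm first}\rangle$ and in the second derivative appearing in Eq. (E1).

*The case $\gamma<-1$.* Put $k=2r-\mu-1$, and take the component of degree $-2k$ in $\epsilon$ and $1-k$ in $h$. A piece of this component with $k'$ powers of $g$ has $k'=k+l_\beta$ and $2N+l_\beta+l_u=2k$. Since $N\ge k'$, this forces $l_\beta=l_u=0$ and $N=k'=k$. The component therefore comes from the nearest-neighbor Heisenberg chain. It is a polynomial in the algebraically independent couplings $J_x\propto(\epsilon_x-\epsilon_{x+1})^{-2}$.

Scan the sites between $i$ and $j$ into $\mu$ blocks, each consisting of a polarized run followed by one opposite spin. Add $\{i\}$ as a first block. The last block is the leftover polarized run together with $j$. Consider the monomial that is linear in the $\mu+1$ links and quadratic in all other bonds of $[i,j]$. It has degree $k$.

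By Eqs. (E1) and (E2), its coefficient is $m_i$ times a nonzero factor times the contribution of the last block. If the leftover run is empty, that contribution is $m_j$. Otherwise it is nonzero for exactly one value of $m_j$. Either way the monomial survives in $\Omega$. The component scales as $W^{-2k-\gamma(k-1)}$, which gives the second line of Eq. (22).

*The case $-1\le\gamma<-2/3$.* For $\mu=0$ use Eq. (19). Otherwise take the component of degree $-2(r+\mu)$ in $\epsilon$ and $-3\mu$ in $h$. Its pieces satisfy

$$
k-1=3\mu+l_\beta,\qquad2X+l_\beta+l_u\le2\mu.
$$

Equation (8) forces $l_\beta=l_u=0$, so the component comes from Eq. (6), with $k=3\mu+1$.

Now apply Appendix B with the pair exchanges as vertices and with $\tilde b$ as the unperturbed fields. The pairs must cover $[i,j]$, and their total length is at most $r+\mu$. Equality must then hold throughout Eq. (B1), with $X=B=\rho=\mu$, and all couplings and fields take their lowest-order values.

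Each of the $\mu$ stretches thus has one shared bond and two vertices, and there are no other non-private vertices. A pair exchange with an unshared bond acts diagonally, and one flip cannot contribute without a second. To keep the stretch from being frozen, both vertices must be the nearest-neighbor exchange on its shared bond.

The component is therefore a sum over sets $\mathcal B$ of $\mu$ site-disjoint antiparallel bonds strictly between $i$ and $j$. At least one such set exists. By Eqs. (E1) and (E2), each set contributes a nonzero function of $a$ times

$$
\prod_{x\in\mathcal B}(b_x-b_{x+1})^{-3}.
$$

These products are linearly independent, so the component does not vanish. This gives the first line of Eq. (22).
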